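\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PS}{\mathrm{P}\Sigma}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
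\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}

\title{Loop braid groups and compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the loop braid group on $n\geqslant 130$ components has no faithful finite-dimensional unitary representation, in contrast with Artin's braid group. For these $n$, this answers the unitary case of Bardakov's question on the linearity of the groups of conjugating automorphisms; the question for arbitrary complex representations remains open. The result follows from a locality theorem: in any unitary representation, once the generators are replaced by suitable powers, each simple factor of the closure of the inner automorphism group involves a bounded number of loops. This gives an explicit element of the kernel. We deduce that the automorphism group of a free product of sufficiently many nontrivial groups does not embed in a compact Lie group.
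\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the finite-dimensional unitary representations of the loop braid group $\LB_n$. This group describes the motions of $n$ unknotted and unlinked oriented circles in $\RR^3$ \cite{Go, BH}, and so it governs the exchange statistics of loop-like excitations in three dimensions \cite{KMRW}. It is also known as the welded braid group, or the braid-permutation group \cite{FRR}. Algebraically, it consists of those automorphisms of the free group $F_n=\langle x_1,\dots,x_n\rangle$ which send every generator to a conjugate of a generator. Thus
\[
B_n\subset \LB_n\subset \Aut\,F_n\,,
\]
where $B_n$ is Artin's braid group.

The two outer groups behave in opposite ways. Bigelow \cite{Bi} and Krammer \cite{Kr} proved that $B_n$ is linear, and Budney \cite{Bud} showed that their representation is unitary for suitable generic values of its parameters, so $B_n$ embeds in a compact Lie group. On the other hand, $\Aut\,F_n$ is not linear for $n\geqslant3$, by a theorem of Formanek and Procesi \cite{FP}, and Bardakov and Mikhailov \cite{BM} extended this to the subgroup $\mathrm{IA}_n$ acting trivially on homology. Bardakov asked whether the intermediate group $\LB_n$ is linear \cite[Problem 15.9]{Kou}; see \cite{Ba, KMRW} for work on extending braid group representations to $\LB_n$. The obstruction of \cite{FP} is built from automorphisms which multiply a generator on one side, and $\LB_n$ contains none of these. To our knowledge, it has not been decided for any $n\geqslant3$ whether $\LB_n$ shares with $B_n$ the property of embedding in a compact Lie group.

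We show that for large $n$ it does not. More precisely, identify $F_n$ with the subgroup of inner automorphisms in $\LB_n$. We prove that if $n\geqslant130$, then for every homomorphism $\rho\colon \LB_n\to U(d)$ there is $e\geqslant1$ such that
\begin{equation}\label{kernel}
\rho\bigl(\,[\,\cdots[[x_1^e,x_2^e],x_3^e],\dots,x_{130}^e]\,\bigr)=1\,.
\end{equation}
Nothing is assumed about $d$ or about the form of $\rho$. This falls short of a full answer to Bardakov's question in two respects: we do not treat non-unitary representations, and we do not treat small $n$. We have not tried to optimise the number $130$.

The starting point is elementary. The inner automorphism $x_n$ is the product of $n-1$ commuting partial conjugations, each of which fixes all but one of the generators. In a unitary representation, this forces $x_1,\dots,x_{n-1}$ to move linearly independent subspaces in certain irreducible modules of the compact group that they generate, and it also gives a trace identity on these modules. When there are many generators, a few of them must have small rank, and we show that the modules are then the defining modules of classical groups. For such modules the trace identity says that a sum of positive numbers is zero.

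Let us mention that Button \cite{But} showed that mapping class groups of closed surfaces of genus at least $3$ have no faithful unitary representations, using a property of centralisers related to non-positive curvature. Our argument is of a different kind. Its first step can be read as saying that a bending deformation in the sense of Johnson and Millson \cite{JM} is trivial. The rank estimates are in the spirit of Scott \cite{Sc} and of Guralnick and Saxl \cite{GS}, although we prove directly what we need. Apart from standard Lie theory, the proofs rely only on McCool's presentation \cite{Mc}, Kuranishi's theorem on generation by two elements \cite{Ku}, and the classical branching rules.

\medskip

The paper is organised as follows. Section 2 fixes the notation and describes the class of representations to which the problem reduces. In Section 3 we attach a finite-dimensional algebra to each generator and derive the independence property and the trace identity. Section 4 contains the main result, Theorem \ref{main}, and the proof of \eqref{kernel}. It depends on a statement about simple Lie algebras, Proposition \ref{natural}, which is proved in Section 5. In Section 6 we apply the result to automorphism groups of free products.

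\section{Preliminaries}

\subsection{}
Let $n\geqslant2$ and $[n]=\{1,\dots,n\}$. The pure loop braid group $\PS_n$ consists of the automorphisms of $F_n$ which send each $x_i$ to a conjugate of itself; it has index $n!$ in $\LB_n$. For $i\ne j$, let $\alpha_{ij}\in\PS_n$ send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators. By McCool's theorem \cite{Mc}, the $\alpha_{ij}$ generate $\PS_n$, with defining relations
\begin{equation}\label{mccool}
[\alpha_{ij},\alpha_{kl}]=[\alpha_{ij},\alpha_{kj}]=[\alpha_{ij},\alpha_{ik}\alpha_{jk}]=1\,,
\end{equation}
where different letters stand for different indices. We identify $w\in F_n$ with the corresponding inner automorphism, so that $\varphi\, w\,\varphi^{-1}=\varphi(w)$ for $\varphi\in\PS_n$. We will use the following facts.
\begin{itemize}
\item[(i)] $\alpha_{ij}$ commutes with $x_k$ for all $k\ne i$, including $k=j$.
\item[(ii)] $x_j=\prod_{i\,(\ne j)}\alpha_{ij}$, and the factors commute.
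\item[(iii)] For $i\ne l$, the element $\theta_{il}=x_i\alpha_{li}^{-1}$ commutes with $x_l$, and $\theta_{il}\,x_k\,\theta_{il}^{-1}=x_ix_kx_i^{-1}$ for all $k\ne l$.
\end{itemize}
By \eqref{mccool}, for each $e\geqslant1$ there is an endomorphism $\nu_e$ of $\PS_n$ with $\nu_e(\alpha_{ij})=\alpha_{ij}^e$. By (ii), $\nu_e(x_j)=x_j^e$. For $B\subseteq[n]$ with $|B|\geqslant2$, the elements $\alpha_{ij}$ with $i,j\in B$ generate a subgroup $\PS_B\cong\PS_{|B|}$.

\subsection{}
Our Lie algebras are real subalgebras of some $\fu(d)$. Such an algebra is the direct sum of its centre and its simple ideals, so it has a canonical projection onto each simple ideal. Modules are complex, finite-dimensional and unitary. For an $\fa$-module $V$, we write $V^{\fa}$ for the subspace killed by $\fa$, and $\fa V$ for the span of the vectors $av$ with $a\in\fa$, $v\in V$. These two subspaces are orthogonal complements of each other.

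Let $\fa,\fb$ be two subalgebras and $\fl$ the algebra that they generate. We call an $\fl$-module $V$ \emph{separated} if
\begin{equation}\label{sep}
\fa V\cap\fb V=0\,,\qquad\text{or, equivalently,}\qquad V=V^{\fa}+V^{\fb}\,.
\end{equation}
Trivial modules are separated, and the property passes to direct sums, direct summands and duals.

\subsection{}
Call a representation $\rho\colon\PS_n\to U(d)$ \emph{connected} if each $\rho(\alpha_{ij})$ and each $\rho(x_j)$ generates a subgroup with connected closure. For any unitary $\rho$, the representation $\rho\circ\nu_e$ is connected as soon as $e$ is divisible by the number of components of each of these closures.

Let $\rho$ be connected. Write $T_i$ for the torus $\overline{\langle\rho(x_i)\rangle}$, and choose $X_i\in\mathrm{Lie}\,T_i$ such that $\exp(\RR X_i)$ is dense in $T_i$. In any representation of $T_i$, the element $X_i$ and the torus $T_i$ have the same invariant vectors and the same invariant subspaces. For $B\subseteq[n]$, let $\fs_B\subseteq\fu(d)$ be the Lie algebra generated by $\mathrm{Lie}\,T_i$, $i\in B$. The \emph{support} of a simple ideal $\fg\subseteq\fs_B$ is the set of $i\in B$ such that $[X_i,\fg]\ne0$. For the remaining $i\in B$, the projection of $\mathrm{Lie}\,T_i$ to $\fg$ is zero. A support has at least two elements.

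We say that a connected representation is \emph{full} if $\fs_{[n]}$ is a simple Lie algebra and all $X_i$ are nonzero.

\begin{lemma}\label{restrict}
Let $\rho$ be connected, and let $\fg$ be a simple ideal of some $\fs_C$, with support $B\subseteq C$ and projection $\pi\colon\fs_C\to\fg$. Then conjugation defines a full representation of $\PS_B$ on $\fg\otimes\CC$. For this representation, the role of $X_i$ may be played by $\ad\pi(X_i)$.
\end{lemma}

\begin{proof}
For $i,j\in B$, the element $\rho(\alpha_{ij})$ normalises $\fs_C$. It lies in a connected group which does the same, so it preserves $\fg$. This gives a unitary representation of $\PS_B$. For $j\in B$, the inner generator $\prod_{i\in B\setminus\{j\}}\alpha_{ij}$ of $\PS_B$ acts on $\fs_B$ in the same way as $x_j$. Since $\pi(\fs_B)=\fg$ and both elements commute with $\pi$, they also act in the same way on $\fg$. All the relevant closures are therefore images of tori, and the new Lie algebra is $\ad\fg\cong\fg$.
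\end{proof}

\section{The algebra attached to a generator}

\subsection{}
Let $\rho$ be connected. Equip $\End\,\CC^d$ with the inner product $\langle Y,Z\rangle=\tr(YZ^*)$. Fix $l\in[n]$, and let $M_l\subseteq\End\,\CC^d$ be the $\fs_{[n]\setminus\{l\}}$-module generated by $X_l$ under the adjoint action. Let
\[
\A_l\subseteq\End\,M_l
\]
be the unital associative algebra generated by this action. It is closed under taking adjoints, hence semisimple. We write $\bar u\in\A_l$ for the action of $u\in\fs_{[n]\setminus\{l\}}$, so that $\bar u^*=-\bar u$. The algebra $\A_l$ is generated by the $\bar X_k$ with $k\ne l$, and also by the operators $\Ad\rho(x_k)$ with $k\ne l$. Define
\[
\tau\colon\A_l\to\CC\,,\qquad \tau(a)=\langle a(X_l),X_l\rangle\,.
\]

\begin{prop}\label{algebra}
$(1)$ The map $\A_l\to M_l$, $a\mapsto a(X_l)$, is bijective. Moreover,
\begin{equation}\label{trace}
\tau=\sum_V\kappa_V\tr_V\qquad\text{with all}\quad\kappa_V>0\,,
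\end{equation}
where $V$ runs over the simple $\A_l$-modules.

$(2)$ There are elements $p_i\in\A_l$, $i\ne l$, such that
\begin{align}
\bar X_k\,p_i&=\delta_{ik}\,\bar X_k&&\text{for all }k\ne l\,,\label{split}\\
\tau(\bar u\,p_i)&=0&&\text{for all }u\in\fs_{[n]\setminus\{l\}}\,.\label{orth}
\end{align}
\end{prop}

\begin{proof}
(1) Let $i\ne l$, $g=\Ad\rho(x_i)$ and $\Theta=\Ad\rho(\theta_{il})$. By (iii), the unitary operator $\Theta$ fixes $X_l$, preserves $M_l$, and satisfies $\Theta a\Theta^{-1}=gag^{-1}$ for $a\in\A_l$. Hence $\tau(gag^{-1})=\tau(a)$. These elements $g$ generate $\A_l$, so $\tau$ is a trace. If $a(X_l)=0$, then for any $b\in\A_l$ we have
\[
\|ab(X_l)\|^2=\tau(b^*a^*ab)=\tau(bb^*a^*a)=0\,,
\]
so $a=0$. This proves bijectivity. It also shows that $\tau(a^*a)>0$ for $a\ne0$, which gives \eqref{trace}.

(2) By (ii), $T_l$ is contained in the product of the commuting tori $\overline{\langle\rho(\alpha_{il})\rangle}$. Hence $X_l=\sum_{i\,(\ne l)}Y_i$, with $Y_i$ in the Lie algebra of the $i$th torus. By (i),
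\begin{equation}\label{Y}
[X_k,Y_i]=0\qquad\text{for all }k\ne i\,,\text{ including }k=l\,.
\end{equation}
The orthogonal projection $\Pi\colon\End\,\CC^d\to M_l$ commutes with the action of $\fs_{[n]\setminus\{l\}}$. Using part (1), define $p_i$ by $p_i(X_l)=\Pi Y_i$. Then $\sum_ip_i=1$, and \eqref{Y} gives $\bar X_kp_i=0$ for $k\ne i,l$. Together these imply \eqref{split}. Finally, using \eqref{Y} with $k=l$, we find
\[
\tau(\bar u\,p_i)=\langle\Pi[u,Y_i],X_l\rangle=-\tr\bigl([u,Y_i]\,X_l\bigr)=-\tr\bigl(u\,[Y_i,X_l]\bigr)=0\,.\qedhere
\]
\end{proof}

\begin{cor}\label{independent}
For any $\A_l$-module $V$, the subspaces $\bar X_kV$, $k\ne l$, are linearly independent. In particular, $\sum_{k\,(\ne l)}\dim\bar X_kV\leqslant\dim V$.
\end{cor}

\begin{proof}
Taking adjoints in \eqref{split} gives $p_i^*\bar X_k=\delta_{ik}\bar X_k$. Thus $p_i^*$ is the identity on $\bar X_iV$ and zero on the other subspaces.
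\end{proof}

\subsection{}
For full representations, Proposition \ref{algebra}(1) prevents different sets of generators from decoupling.

\begin{lemma}\label{full}
Let $\rho$ be full.
\begin{enumerate}
\item If $u\in\fs_{[n]\setminus\{l\}}$ and $[u,X_l]=0$, then $u=0$. In particular, the map $u\mapsto\bar u\in\A_l$ is injective.
\item $[[X_i,X_j],[X_k,X_l]]\ne0$ for distinct $i,j,k,l$.
\item For $2\leqslant m\leqslant n$, the algebra $\fs_{[m]}$ has a simple ideal with support $[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{algebra}(1), $[u,X_l]=0$ if and only if $\bar u=0$. Such $u$ therefore form an ideal of $\fs_{[n]\setminus\{l\}}$. This ideal commutes with $\mathrm{Lie}\,T_l$, so it is an ideal of the simple algebra $\fs_{[n]}$. It commutes with $X_l\ne0$, so it is zero.

(2) By (1), $u=[X_i,X_j]\ne0$. Suppose that $[u,[X_k,X_l]]=0$. Then $\bar u\bar X_k=0$ in $\A_l$, by Proposition \ref{algebra}(1). Taking adjoints gives $\bar X_k\bar u=0$. Hence $[u,X_k]=0$ by (1). Applying (1) with $k$ in place of $l$, we get $u=0$, a contradiction.

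(3) The case $m=2$ follows from $[X_1,X_2]\ne0$. Let $m<n$, and let $\fg\subseteq\fs_{[m]}$ be a simple ideal with support $[m]$. By (1), $[\fg,X_{m+1}]\ne0$. So there is a simple ideal $\fg'\subseteq\fs_{[m+1]}$, with projection $\pi'$, such that $[\pi'(\fg),\pi'(X_{m+1})]\ne0$. The kernel of $\pi'$ on $\fs_{[m]}$ is an ideal which does not contain $\fg$, so it commutes with $\fg$. It therefore contains none of $X_1,\dots,X_m$, and $\fg'$ has support $[m+1]$.
\end{proof}

\section{Locality of unitary representations}

\subsection{}
We now determine the modules to which Corollary \ref{independent} can apply. The first step is to exclude tensor products.

\begin{lemma}\label{tensor}
Let $\rho$ be connected, let $n\geqslant4$, and let $\fg$ be a simple ideal of $\fs_{[n-1]}$ with support $[n-1]$. Let $V$ be a simple $\A_n$-module on which $\fg$ acts nontrivially. Then $V$ is irreducible over $\fg$, and the other simple ideals of $\fs_{[n-1]}$ act on it by zero.
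\end{lemma}

\begin{proof}
Write $V=V'\otimes V''$, where $V'$ is an irreducible $\fg$-module and $V''$ is an irreducible module over the complementary ideal. We must show that $\dim V''=1$, so suppose that $\dim V''>1$.

For $k<n$ we have $\bar X_k=X'_k\otimes1+1\otimes X''_k$ on $V$. For $z\in\CC$, let $\mu'_k(z)$ be the multiplicity of $z$ as an eigenvalue of $X'_k$, divided by $\dim V'$. Define $\mu''_k(z)$ similarly, and put
\[
a_k=1-\max_z\mu'_k(z)\,,\qquad b_k=1-\max_z\mu''_k(z)\,,\qquad c_k=\frac{\dim\bar X_kV}{\dim V}\,.
\]
Then
\begin{equation}\label{conv}
1-c_k=\sum_z\mu'_k(z)\,\mu''_k(-z)\,,
\end{equation}
so $c_k\geqslant\max(a_k,b_k)$. By irreducibility, neither the $X'_k$ nor the $X''_k$ have a common eigenvector. Hence $\sum a_k\geqslant1$ and $\sum b_k\geqslant1$. Since $\sum c_k\leqslant1$ by Corollary \ref{independent}, we obtain $a_k=b_k=c_k$ for all $k$.

There are at least three indices, so $a_k<\frac12$ for some $k$. For this $k$, the function $\mu'_k$ has a unique maximum, say at $z_0$. As $c_k=a_k$, formula \eqref{conv} forces $\mu''_k(-z_0)=1$. Thus $a_k=b_k=0$, so $X'_k$ is a scalar. This is impossible, because $k$ lies in the support of $\fg$.
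\end{proof}

The compact simple Lie algebras of rank at least $9$ are $\mathfrak{su}(N)$, $\mathfrak{so}(N)$ and $\mathfrak{sp}(N/2)$ with $N$ sufficiently large. For such an algebra, the \emph{defining module} $W=\CC^N$ is well defined up to duality. The second step is the following result, which will be proved in Section \ref{prf}.

\begin{prop}\label{natural}
Let $\fg$ be a compact simple Lie algebra and $V$ a nontrivial irreducible $\fg$-module. Suppose that $\fa,\fb\subseteq\fg$ are semisimple subalgebras such that
\[
[\fa,\fb]\ne0\,,\qquad\fa V\cap\fb V=0\,,\qquad\dim\fa V+\dim\fb V<\tfrac1{32}\dim V\,.
\]
Then $\fg$ has rank at least $9$, and $V$ is the defining module or its dual.
\end{prop}

\subsection{}
We can now prove the main result.

\begin{theorem}\label{main}
For any $n\geqslant2$ and any connected representation $\rho\colon\PS_n\to U(d)$, the support of every simple ideal of $\fs_{[n]}$ has at most $129$ elements.
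\end{theorem}

\begin{proof}
By Lemma \ref{restrict}, it suffices to show that $\PS_n$ has no full representation for $n\geqslant130$. Suppose that $\rho$ is one. By Lemma \ref{full}(3), there is a simple ideal $\fg\subseteq\fs_{[n-1]}$ with support $[n-1]$. Let $\pi$ be the projection onto $\fg$, and for distinct $i,j<n$ put
\[
\fa_{ij}=\pi\bigl([\fs_{\{i,j\}},\fs_{\{i,j\}}]\bigr)\subseteq\fg\,.
\]
This is a semisimple subalgebra containing $[\pi(X_i),\pi(X_j)]$. By Lemma \ref{restrict}, $\PS_{n-1}$ has a full representation on $\fg\otimes\CC$. Applying Lemma \ref{full}(2) to that representation, we get
\begin{equation}\label{noncomm}
[\fa_{ij},\fa_{kl}]\ne0\qquad\text{for distinct }i,j,k,l<n\,.
\end{equation}

Let $\mathcal V$ be the set of simple $\A_n$-modules on which $\fg$ acts nontrivially. It is nonempty by Lemma \ref{full}(1). Take $V\in\mathcal V$. By Lemma \ref{tensor}, $V$ is irreducible over $\fg$, and each element of $[\fs_{[n-1]},\fs_{[n-1]}]$ acts on $V$ in the same way as its projection to $\fg$. Hence
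\begin{equation}\label{moved}
\fa_{ij}V\subseteq\bar X_iV+\bar X_jV\,.
\end{equation}
Let $i,j,k,l$ be the indices of the four smallest among the subspaces $\bar X_1V,\dots,\bar X_{n-1}V$. By Corollary \ref{independent} and \eqref{moved}, we have $\fa_{ij}V\cap\fa_{kl}V=0$ and
\[
\dim\fa_{ij}V+\dim\fa_{kl}V\leqslant\tfrac4{129}\dim V<\tfrac1{32}\dim V\,.
\]
In view of \eqref{noncomm}, Proposition \ref{natural} applies. We conclude that $\fg$ is classical, and that every $V\in\mathcal V$ is isomorphic over $\fg$ to $W$ or to $W^*\cong\overline W$.

For a $\fg$-module $V$, let $P_V$ and $Q_V$ be the orthogonal projections onto $\fa_{12}V$ and $\fa_{34}V$. The operator
\[
u=[Q_W,P_W]
\]
is skew-Hermitian and traceless. In the orthogonal and symplectic cases it commutes with the real or quaternionic structure of $W$, because $P_W$ and $Q_W$ do. Hence $u\in\fg$ in all cases. It acts as $[Q_V,P_V]$ on $V=W$ and, by complex conjugation, on $V=\overline W$.

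Now put $p=p_1+p_2\in\A_n$. On each $V\in\mathcal V$, the operator $p^*$ is the identity on $\bar X_1V+\bar X_2V$ and zero on $\bar X_3V+\bar X_4V$. By \eqref{moved}, this gives $P_V\,p=P_V$ and $Q_V\,p=0$. Therefore
\[
\tr_V(\bar u\,p)=\tr(Q_VP_V\,p)-\tr(P_VQ_V\,p)=\tr(Q_VP_V)=\|Q_WP_W\|^2\,,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. On the simple modules outside $\mathcal V$ we have $\bar u=0$. Hence \eqref{orth} and \eqref{trace} give
\[
0=\tau(\bar u\,p)=\|Q_WP_W\|^2\sum_{V\in\mathcal V}\kappa_V\,.
\]
It follows that $\fa_{12}W$ is orthogonal to $\fa_{34}W$. Then $ab=ba=0$ on $W$ for all $a\in\fa_{12}$ and $b\in\fa_{34}$, contradicting \eqref{noncomm}.
\end{proof}

\begin{cor}\label{unfaithful}
Let $n\geqslant130$. For every representation $\rho\colon\PS_n\to U(d)$ there is $e\geqslant1$ for which \eqref{kernel} holds. Consequently, neither $\LB_n$ nor any of its subgroups of finite index embeds in a compact Lie group.
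\end{cor}

\begin{proof}
Choose $e$ so that $\rho\circ\nu_e$ is connected, and use the notation of Section 2 for this representation. Write $\rho(x_i^e)=\exp\xi_i$ with $\xi_i\in\mathrm{Lie}\,T_i$, and decompose $\xi_i=\xi_i^0+\sum_{\fg}\xi_i^{\fg}$ along the centre and the simple ideals of $\fs_{[n]}$. Components in different ideals commute, so the left-hand side of \eqref{kernel} equals
\[
\prod_{\fg}\,\bigl[\,\cdots[\exp\xi_1^{\fg},\exp\xi_2^{\fg}],\dots,\exp\xi_{130}^{\fg}\bigr]\,.
\]
By Theorem \ref{main}, for each $\fg$ at least one of $\xi_1^{\fg},\dots,\xi_{130}^{\fg}$ vanishes. So every factor is trivial, which proves \eqref{kernel}.

The commutator in \eqref{kernel} is a nontrivial element of $F_n\subset\PS_n$, so $\rho$ is not faithful. For the last statement, recall that a compact Lie group embeds in some $U(d)$, and that a faithful unitary representation of a subgroup of finite index induces one of the whole group.
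\end{proof}

\begin{remark}
Unitarity first enters in an essential way through the projection $\Pi$ in Proposition \ref{algebra}(2). In an arbitrary complex representation the module generated by $X_l$ need not be a direct summand. It is then no longer clear that the $Y_i$ can be replaced by elements of this module, and we do not know a substitute for Corollary \ref{independent}.
\end{remark}

\section{Proof of Proposition \ref{natural}}\label{prf}

Let $\fl\subseteq\fg$ be the subalgebra generated by $\fa$ and $\fb$. It is reductive and equal to its derived algebra, hence semisimple. Since $\fl V=\fa V+\fb V$, we have $\dim\fl V<\frac1{32}\dim V$. We first show that $\fl$ moves at most half of the defining module. If $V$ were not $W$ or $W^*$, then it would contain both an irreducible $\fl$-module and a ``square'' of it, and we show that these cannot both be separated.

\subsection{}
We use the following observation.

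\begin{itemize}
\item[$(*)$] In a nontrivial irreducible module $U$ over a semisimple Lie algebra, every weight space has dimension at most $\frac12\dim U$.
\end{itemize}

\noindent Indeed, a complex semisimple Lie algebra is generated by two elements \cite{Ku}, and generation is a Zariski open condition. So the two generators can be chosen regular semisimple, each having as its eigenspaces in $U$ the weight spaces of its Cartan subalgebra. Two eigenspaces of dimension greater than $\frac12\dim U$ would meet, producing an invariant line.

\begin{lemma}\label{small}
The rank of $\fg$ is at least $9$, and $\dim\fl W\leqslant N/2$. If $\fg=\mathfrak{so}(N)$, then the weights of $V$ have integer coordinates.
\end{lemma}

\begin{proof}
For $y\in\fg\otimes\CC$, put $f(y)=\rk(y|_V)/\dim V$. This function is invariant under conjugation and satisfies
\[
f(y+y')\leqslant f(y)+f(y')\,,\qquad f([y,y'])\leqslant2f(y)\,.
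\]
Let $v$ be any nonzero element of $\fl$, so that $f(v)<\frac1{32}$, and let $\fh$ be a Cartan subalgebra of $\fg\otimes\CC$ containing $v$. Call a subspace of $\fh$ \emph{thin} if $f<\frac1{16}$ on it. The Weyl group permutes the thin subspaces. By $(*)$, $f\geqslant\frac12$ at a generic point of $\fh$, so
\begin{equation}\label{eight}
\fh\ \text{is not a sum of $8$ or fewer thin subspaces.}
\end{equation}

Suppose that $\beta_1,\dots,\beta_k$ are pairwise strongly orthogonal roots with $\beta_i(v)\ne0$, and let $(e_i,h_i,e'_i)$ be the corresponding commuting $\mathfrak{sl}_2$-triples. Any element $\sum c_ih_i$ is conjugate to $\sum c_i(e_i+e'_i)$, which lies in $[v,\fg\otimes\CC]$. Hence the span of $h_1,\dots,h_k$ is thin.

The long roots span $\fh^*$ and form a single Weyl orbit. So, taking $k=1$, we see that the coroot of any long root spans a thin line. By \eqref{eight}, the rank $R$ of $\fg$ is at least $9$. We now use the standard coordinates $\varepsilon_a$ on $\fh$. If $\fg=\mathfrak{so}(N)$, then the element $h=(1,0,\dots,0)$ is a combination of the coroots of the long roots $\varepsilon_1\pm\varepsilon_2$, so $f(h)<\frac18$. If the weights of $V$ had half-integer coordinates, we would have $f(h)=1$.

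Finally, suppose that $\dim\fl W>N/2$. Choose $v$ generic in a maximal abelian subalgebra of $\fl$, so that it separates the weights of $\fl$ in $W$. By $(*)$, each eigenspace of $v$ in $\fl W$ has dimension at most $\frac12\dim\fl W$. So each eigenspace of $v$ in $W$ has codimension greater than $N/4$.

Let $\fg=\mathfrak{su}(N)$ and $k=\lceil N/4\rceil$. Each eigenvalue of $v$ has multiplicity at most $N-k$, and $2k\leqslant N$. Hence there are $k$ disjoint pairs $\{a,b\}$ with $(\varepsilon_a-\varepsilon_b)(v)\ne0$. By Weyl symmetry, the coroots attached to any $k$ disjoint pairs span a thin subspace. The roots $\varepsilon_a-\varepsilon_{a+1}$ fall, according to the parity of $a$, into two families, each consisting of at most $2k$ disjoint pairs. So $\fh$ is a sum of $4$ thin subspaces, contradicting \eqref{eight}.

In the orthogonal and symplectic cases, let $k=\lceil R/4\rceil$, so that $2k<R$. The element $v$ has more than $N/8\geqslant R/4$ nonzero coordinates, hence at least $k$. Pair $k$ of them with $k$ other coordinates. For each pair $\{a,b\}$, one of the roots $\varepsilon_a\pm\varepsilon_b$ is nonzero on $v$. Since $2k<R$, all systems of $k$ roots $\varepsilon_a\pm\varepsilon_b$ with disjoint pairs of indices are Weyl conjugate, so the coroots of each such system span a thin subspace. As before, $4$ thin subspaces account for the coroots of all $\varepsilon_a-\varepsilon_{a+1}$, and a fifth accounts for the coroot of $\varepsilon_1+\varepsilon_2$. These coroots span $\fh$, again contradicting \eqref{eight}.
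\end{proof}

\subsection{}
Below, $\mathsf Q(U)$ stands for one of the modules $S^2U$, $\Lambda^2U$, $U\otimes U^*$.

\begin{lemma}\label{branch}
If $V$ is not isomorphic to $W$ or $W^*$, then the $\fl$-module $\fl W$ is separated, and so is $\mathsf Q(\fl W)$ for at least one of the three choices of $\mathsf Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{small}, we can choose a subspace $W'\supseteq\fl W$ of dimension $N'$ with $5\leqslant N'\leqslant N/2$, stable under the real or quaternionic structure if there is one. Let $\fg'\subseteq\fg$ be the corresponding algebra $\mathfrak{su}(N')$, $\mathfrak{so}(N')$ or $\mathfrak{sp}(N'/2)$. It contains $\fl$. Let $\lambda$ be the highest weight of $V$.

Recall the classical branching rules \cite[Sec.~8.1]{GW}. On restriction from $U(N)$ to $U(N-1)$, or from $SO(N)$ to $SO(N-1)$, a dominant integral weight $\nu$ occurs in the module of highest weight $\lambda$ exactly when the two interlace, $\lambda_1\geqslant\nu_1\geqslant\lambda_2\geqslant\nu_2\geqslant\cdots$. Restriction from $Sp(R)$ to $Sp(R-1)$ is described by two successive interlacings. In the orthogonal and symplectic cases the weights are padded with zeros, and in even orthogonal type the last coordinate is replaced by its absolute value. Iterating, we see that a dominant weight $\mu$ occurs in $V|_{\fg'}$ provided that
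\begin{equation}\label{interlace}
\lambda_i\geqslant\mu_i\geqslant\lambda_{i+N-N'}\qquad\text{for all }i\,.
\end{equation}
Indeed, the sequences $\nu^{(t)}_i=\max(\mu_i,\lambda_{i+t})$, $0\leqslant t\leqslant N-N'$, form an interlacing chain from $\lambda$ to $\mu$. (In the unitary case, $\mu_i$ is omitted from the maximum when $i>N'$.)

In the orthogonal and symplectic cases $\lambda$ is a partition, by Lemma \ref{small}, and the lower bounds in \eqref{interlace} are zero because $N-N'\geqslant R$. By assumption $|\lambda|\geqslant2$. So $\mu=(1)$ occurs, and so does $\mu=(2)$ or $\mu=(1,1)$.

In the unitary case, add a constant to $\lambda=(\lambda_1,\dots,\lambda_N)$ so that $\lambda_{N'+1}=0$. Then $\lambda_i\geqslant0\geqslant\lambda_{i+N-N'}$ for $i\leqslant N'$. By assumption $\sum|\lambda_i|\geqslant2$, so one of the following holds:
\[
\lambda_1\geqslant2\,,\qquad\lambda_2\geqslant1\,,\qquad\lambda_N\leqslant-2\,,\qquad\lambda_{N-1}\leqslant-1\,,\qquad\lambda_1\geqslant1\ \text{and}\ \lambda_N\leqslant-1\,.
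\]
By \eqref{interlace}, $V|_{\fg'}$ contains, respectively, $S^2W'$, $\Lambda^2W'$, $S^2W'^*$, $\Lambda^2W'^*$ or the adjoint module. In each case it also contains $W'$ or $W'^*$.

Thus, up to duality, $V|_{\fg'}$ always contains $W'$ and all the nontrivial constituents of some $\mathsf Q(W')$. Since $V$ is separated as an $\fl$-module, so are $W'$ and $\mathsf Q(W')$, and so are their summands $\fl W$ and $\mathsf Q(\fl W)$.
\end{proof}

\subsection{}
It remains to make a dimension count.

\begin{lemma}\label{count}
Let $U$ be a separated irreducible $\fl$-module on which both $\fa$ and $\fb$ act nontrivially. Then none of $S^2U$, $\Lambda^2U$, $U\otimes U^*$ is separated.
\end{lemma}

\begin{proof}
Put $r=\dim\fa U$ and $s=\dim\fb U$. We have $U=\fl U=\fa U\oplus\fb U$, so $\dim U=r+s$, $\dim U^{\fa}=s$ and $\dim U^{\fb}=r$. We may assume that $r\leqslant s$. Let $m_\sigma$ be the multiplicities of the irreducible $\fa$-modules in $\fa U$, and $n_\sigma$ those of the irreducible $\fb$-modules in $\fb U$. Since $\fa$ and $\fb$ are semisimple, all these modules have dimension at least $2$. Hence
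\begin{equation}\label{mult}
r,s\geqslant2\,,\qquad\sum m_\sigma\leqslant\frac r2\,,\qquad\sum m_\sigma^2\leqslant\frac{r^2}4\,,\qquad\sum n_\sigma\leqslant\frac s2\,.
\end{equation}
Next, a $\fb$-submodule of $\fb U$ orthogonal to $\fa U$ is killed by $\fa$. It is then a proper $\fl$-submodule of $U$, hence zero. So $\fb U$ is generated over $\fb$ by the orthogonal projection of $\fa U$, that is, by $r$ vectors. This implies $n_\sigma\leqslant r\dim\sigma$, and therefore
\begin{equation}\label{gen}
\sum n_\sigma^2\leqslant r\sum n_\sigma\dim\sigma=rs\,.
\end{equation}

We have $\mathsf Q(U)^{\fa}=\mathsf Q(U^{\fa})\oplus\mathsf Q(\fa U)^{\fa}$, and similarly for $\fb$. So if $\mathsf Q(U)$ is separated, then \eqref{sep} gives
\begin{equation}\label{need}
\dim\mathsf Q(\CC^{r+s})-\dim\mathsf Q(\CC^r)-\dim\mathsf Q(\CC^s)\leqslant\dim\mathsf Q(\fa U)^{\fa}+\dim\mathsf Q(\fb U)^{\fb}\,.
\end{equation}
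For $\mathsf Q(U)=U\otimes U^*$, the left-hand side is $2rs$. The right-hand side is $\sum m_\sigma^2+\sum n_\sigma^2$, which is at most $\frac54rs$ by \eqref{mult} and \eqref{gen}.

For $S^2$ and $\Lambda^2$, the left-hand side is $rs$. On the right, a self-dual constituent of multiplicity $m$ contributes at most $\frac12m(m+1)$, and a dual pair with multiplicities $m,m'$ contributes $mm'\leqslant\frac12(m^2+m'^2)$. So the right-hand side is at most
\[
\frac12\sum(m_\sigma^2+m_\sigma)+\frac12\sum(n_\sigma^2+n_\sigma)\leqslant\frac{r^2}8+\frac r4+\frac{rs}2+\frac s4\leqslant\frac78\,rs\,.
\]
In all three cases \eqref{need} fails.
\end{proof}

We can now finish the proof of Proposition \ref{natural}. The statement about the rank is part of Lemma \ref{small}. Since $[\fa,\fb]\ne0$, there is an irreducible $\fl$-submodule $U\subseteq\fl W$ on which both $\fa$ and $\fb$ act nontrivially. If $V$ were neither $W$ nor $W^*$, then by Lemma \ref{branch} both $U$ and some $\mathsf Q(U)$ would be separated, being summands of $\fl W$ and $\mathsf Q(\fl W)$. This contradicts Lemma \ref{count}. \qed

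\section{Free products}

Partial conjugations make sense in any free product, even when the factors are finite. This allows us to transfer Corollary \ref{unfaithful} to other automorphism groups.

\begin{cor}\label{products}
Let $G=G_1*\dots*G_m$ be a free product of nontrivial groups. If $m\geqslant260$, then $\Aut\,G$ does not embed in a compact Lie group. If $m\geqslant261$, then neither does $\Out\,G$.
\end{cor}

\begin{proof}
Let $n=130$ and choose $1\ne g_k\in G_k$. For $i\in[n]$, put $H_i=G_{2i-1}*G_{2i}$ and $x_i=g_{2i-1}g_{2i}\in H_i$. The elements $x_i$ have infinite order and lie in different free factors, so they freely generate a subgroup $F_n\subseteq G$.

For $\varphi\in\PS_n$ there is a unique $w_i^\varphi\in F_n$ with $\varphi(x_i)=w_i^\varphi x_i(w_i^\varphi)^{-1}$ in which $x_i$ has exponent sum zero. Since $\varphi$ preserves exponent sums, we have $w_i^{\varphi\psi}=\varphi(w_i^\psi)\,w_i^\varphi$. Let $\widehat\varphi$ be the endomorphism of $G$ which conjugates $H_i$ by $w_i^\varphi$ and fixes $G_k$ for $k>2n$. It restricts to $\varphi$ on $F_n$, and the formula for $w_i^{\varphi\psi}$ shows that $\widehat{\varphi\psi}=\widehat\varphi\,\widehat\psi$. Hence $\PS_n$ embeds in $\Aut\,G$, and Corollary \ref{unfaithful} applies.

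Now let $m>2n$, and suppose that $\widehat\varphi$ is conjugation by $c\in G$. Then $c$ normalises both of the free factors $G_m$ and $G_1*\dots*G_{2n}$. A nontrivial free factor is its own normaliser, so $c=1$. Thus $\PS_n$ also embeds in $\Out\,G$.
\end{proof}

\begin{remark}
In particular, Corollary \ref{products} applies to the automorphism groups of the universal Coxeter groups $\mathbb Z_2*\dots*\mathbb Z_2$ of large rank.
\end{remark}

\end{document}
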